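\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title{Initial data with \emph{exactly} Kerr--de Sitter ends:\\ arbitrary parameters and non-generic data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an \emph{exactly Kerr--de Sitter end}, with \emph{arbitrarily prescribed} subextremal, extremal or Nariai parameters, can be added by a localized deformation to vacuum initial data with positive cosmological constant, in every dimension $n\ge3$. The only hypothesis is that no Killing vector is future causal throughout the region of deformation. This always holds when the region is a closed manifold. In the time-symmetric case, exactly Delaunay ends of \emph{every} neck size can be added to \emph{every} complete metric of constant positive scalar curvature. This extends the theorem of \cite{CPP} and answers a question raised there.
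\end{abstract}

\section{Introduction}

The Kerr--de Sitter metrics are the standard models of black holes in a universe with cosmological constant $\Lambda>0$. Their natural spacelike slices are periodic chains in which event horizons alternate with cosmological ones. One would like to know which vacuum initial data sets can carry such a chain as an end, and with which parameters.

For time-symmetric data, Chru\'sciel and Pollack \cite{CP} deformed asymptotically Delaunay ends to exact ones with a nearby neck size; see also \cite{Delay}. Chru\'sciel, Pacard and Pollack \cite{CPP} then added an exact end of \emph{small} neck size to a \emph{generic} metric, and asked for an extension to data that are not time-symmetric. For data without Killing vectors, small non-rotating ends can be obtained by combining their result with the connected sums of \cite{CIP}. Cortier \cite{Cortier} produced exactly Kerr--de Sitter ends for $n=3$ from ends that are already asymptotic to the model, with parameters selected by the construction. Hintz glued small black holes into generic data \cite{HintzID}. He also glued Kerr--de Sitter black holes into de Sitter space-time, subject to a balance condition on their parameters \cite{HintzdS}.

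Here we remove time symmetry and smallness from the theorem of \cite{CPP}, allow arbitrary rotation, and replace genericity by a condition that often holds automatically.

There are two ingredients. The first is that Killing vectors do not obstruct gluing unless one of them is future causal on the whole gluing region: the obstruction can be cancelled by the energy and momentum of small gravitational wave packets. The use of quadratic terms to overcome the cokernel is due, near Minkowski space-time, to Czimek and Rodnianski \cite{CR} and to Mao, Oh and Tao \cite{MOT}. It is well known that high-frequency waves act as null dust \cite{Isaacson,Touati}, that they can have negative Killing energy where the Killing vector is spacelike \cite{Friedman}, and that quadratic conditions govern the breaking of symmetries on closed manifolds \cite{AMM}. The second ingredient is that the Kerr--de Sitter chains themselves have no such Killing vector. Their parameters can therefore be changed slightly in any direction, and periodicity lets us repeat this until a prescribed value is reached.

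\section{Statement of the results}

All data are smooth, $n\ge3$, and we normalize $2\Lambda=n(n-1)$. A pair $\gamma=(g,K)$ is \emph{vacuum} if
\[
\Phi(\gamma):=\bigl(R_g-|K|^2+(\tr K)^2-n(n-1),\ 2(\dv K-d\tr K)\bigr)=0 .
\]
A \emph{KID} is a pair $X=(N,Y)$, consisting of a function and a vector field, such that
\begin{equation}\label{kid}
\cL_Yg=-2NK,\qquad
\nabla^2N+\cL_YK=N\bigl(\Ric+(\tr K)K-2K^2-ng\bigr).
\end{equation}
Let $P$ be the linearization of $\Phi$ at $\gamma$, and write $\langle X,\Phi\rangle=N\Phi_0+\Phi_1(Y)$. For vacuum data the KIDs form the kernel of the adjoint $P^*$, and correspond to the Killing vectors of the development \cite{Moncrief}. When $K=0$ the equations decouple, and $N$ is called a \emph{static KID}. By a \emph{causal KID on $\Omega$} we mean a nonzero KID with $N\ge|Y|$ at \emph{every} point of $\Omega$.

We next describe the ends. Write the points of $S^{n-1}$ as $(\mu_je^{i\varphi_j})_{j\le\lceil n/2\rceil}$, and let $a=(a_j)$ be real rotation parameters. For odd $n$ the last entry is a real number $\mu_j$, with no angle and with $a_j=0$. For $0<r<1$ put
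\begin{gather*}
V=r^{n-2}(1-r^2)\prod_j\Bigl(1+\frac{a_j^2}{r^2}\Bigr),\qquad
U=\frac{r^2V}{1-r^2}\sum_j\frac{\mu_j^2}{r^2+a_j^2},\\
W=\sum_j\frac{\mu_j^2}{1+a_j^2},\qquad
A_j=\frac{r^2+a_j^2}{1+a_j^2},\qquad
\vartheta=W\,dt-\sum_j\frac{a_j\mu_j^2\,d\varphi_j}{1+a_j^2}.
\end{gather*}
The Kerr--de Sitter metric \cite[(8)]{GLPP}, which is vacuum in all dimensions \cite{HHOY}, is
\begin{multline}\label{kds}
-W(1-r^2)\,dt^2+\frac{2m}{U}\,\vartheta^2+\frac{U\,dr^2}{V-2m}\\
+\sum_jA_j(d\mu_j^2+\mu_j^2d\varphi_j^2)+\frac{(\sum_jA_j\mu_j\,d\mu_j)^2}{W(1-r^2)} .
\end{multline}
We label it by $b=(r_-,a)$, where $r_-\in(0,1)$ is the radius of the event horizon and $2m=V(r_-)$. Let $\cP$ be the set of parameters of the following three types:
\begin{itemize}
\item \emph{subextremal}: $V'(r_-)>0$;
\item \emph{extremal}: $V'(r_-)=0$ and $V''(r_-)>0$;
\item \emph{Nariai}: $V'(r_-)=0$ and $V''(r_-)<0$.
\end{itemize}
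In the first two cases let $r_+$ be the next zero of $V-2m$, and in the third let $r_+=r_-$. Define $r(y)$, $y\in\R$, by
\begin{equation}\label{ode}
\ddot r=\tfrac12V'(r),\quad r(0)=r_+,\quad \dot r(0)=0,
\qquad\text{so that}\quad \dot r^2=V-2m .
\end{equation}
In the coordinate $y$, the data induced on $\{t=0\}$ extend to complete vacuum data $\gamma_b$ on $\R\times S^{n-1}$, the Nariai case being obtained as a limit; see \eqref{model} below. These data are periodic in $y$ except in the extremal case, where $y\to\infty$ is an infinite throat. For $a=0$ we have
\begin{equation}\label{del}
g=r^{n-2}dy^2+r^2g_{S^{n-1}},\qquad K=0 .
\end{equation}
This is the Delaunay metric of neck size $\epsilon=r_-^{(n-2)/2}$, and $\epsilon$ takes all values in $(0,\epsilon_*]$, where $\epsilon_*=(\frac{n-2}{n})^{(n-2)/4}$ gives the cylinder. An \emph{exact end of type $b$} is an end on which the data are isometric to $([y_0,\infty)\times S^{n-1},\gamma_b)$ for some $y_0$.

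\begin{Theorem}\label{Tmain}
Let $(M,g,K)$ be a vacuum initial data set, and let $\Omega\subset M$ be a connected open set on which there is no causal KID. Let $p\in\Omega$ and $b=(r_-,a)\in\cP$ be arbitrary. Then there is a sequence of vacuum data on $M\setminus\{p\}$ such that:
\begin{enumerate}
\item each of them equals $(g,K)$ outside a compact subset of $\Omega$;
\item each of them has an exact end of type $b$ at $p$;
\item they converge to $(g,K)$ in $C^\infty$ on compact subsets of $M\setminus\{p\}$.
\end{enumerate}
If $K=0$ and $a=0$, the new data can be chosen time-symmetric.
\end{Theorem}

The hypothesis permits symmetries, and in the first two cases below there is nothing to check.

\begin{Corollary}\label{Cor}
The conclusions of Theorem~\ref{Tmain} hold for vacuum data in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is closed and connected, and $\Omega=M$;
\item[(b)] $K=0$, $g$ is complete, and $\Omega$ is a geodesic ball $B_p(\rho)$ with $\rho>\pi$;
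\item[(c)] $K=0$, $\Omega=B_p(\rho)$ with any $\rho>0$, and every static KID on $\Omega$ has a zero.
\end{enumerate}
\end{Corollary}

The theorem of \cite{CPP} assumes that there are no static KIDs on a sequence of annuli shrinking to $p$, and gives neck sizes in some interval $(0,\epsilon_0]$. It is contained in case (c), which gives all of $(0,\epsilon_*]$. Case (a), applied to the round sphere, shows that every $\gamma_b$ is the end of complete vacuum data on $\R^n$.

Along the way we prove the following strengthening of the gluing theorems of \cite{CP,Cortier} for spherical ends.

\begin{Theorem}\label{Tend}
Let $b_0\in\cP$ be subextremal or Nariai. Let $\gamma$ be vacuum data on $[0,\infty)\times S^{n-1}$ such that $\gamma-\gamma_{b_0}$ and each of its derivatives tend to zero as $y\to\infty$. Then for every $b\in\cP$ and $y_1>0$ there are vacuum data which equal $\gamma$ for $y\le y_1$ and have an exact end of type $b$. They can be chosen time-symmetric if $\gamma$ is time-symmetric and both $b_0$ and $b$ have $a=0$.
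\end{Theorem}

Remark: Theorem~\ref{Tmain} can be iterated to add finitely many ends with unrelated parameters, since by Lemma~\ref{Lkid} its hypothesis persists on a subdomain containing the remaining points. We give no bound on the length of the transition region, and we do not claim that the hypothesis of Theorem~\ref{Tmain} is necessary. It cannot be dropped from the time-symmetric case of our main tool, Proposition~\ref{Pglue}, because small balls carrying a positive static KID are locally scalar curvature rigid \cite{QY}.

\subsection{Proof of Theorems~\ref{Tmain} and~\ref{Tend}}

A \emph{domain} will be a connected open set with compact closure and smooth boundary. Equations \eqref{kid}, with the first one differentiated once, express $\nabla^2X$ linearly in terms of $(X,\nabla X)$, with coefficients depending on the $2$-jet of $\gamma$. Thus $(X,\nabla X)$ solves a linear ODE along every curve. Consequently the KIDs on a connected open set form a finite-dimensional space and are determined by their restriction to any nonempty open subset. KIDs on a domain are smooth up to the boundary.

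\begin{Lemma}\label{Lkid}
\begin{enumerate}
\item[(i)] Suppose that the connected open set $\Omega$ has no causal KID. Let $D_i$ be increasing domains whose union is $\Omega$ or $\Omega\setminus\{p\}$. Then $D_i$ has no causal KID for large $i$.
\item[(ii)] Let $\gamma_i\to\gamma$ in $C^2(\bar D)$, where $D$ is a domain, and let $X_i$ be a KID of $\gamma_i$ with $\|X_i\|_{C^1(\bar D)}=1$. Then a subsequence converges in $C^1(\bar D)$ to a nonzero KID of $\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The dimension of the space of KIDs on $D_i$ is non-increasing in $i$. So for large $i$ these KIDs all extend to the union. In the unit sphere of the resulting space, those which are causal on $D_i$ form a decreasing sequence of compact sets. If none of these sets were empty, there would be a causal KID on the union. By the ODE along radial geodesics, its derivatives of each order are bounded near $p$. It therefore extends to a causal KID on $\Omega$, a contradiction.

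(ii) The expression for $\nabla^2X_i$ bounds $X_i$ in $C^2$. A subsequence converges in $C^1$, and then in $C^2$ by the same expression.
\end{proof}

\begin{Lemma}\label{Lmodel}
\begin{enumerate}
\item[(i)] Any two points of $\cP$ are joined by a path whose interior points are subextremal. If both have $a=0$, so does the path.
\item[(ii)] The data $\gamma_b$ are smooth and vacuum, and depend continuously on $b\in\cP$ in $C^\infty_{\rm loc}(\R\times S^{n-1})$.
\item[(iii)] For each $b\in\cP$ there is $L_b$ such that $\gamma_b$ has no causal KID on $D_b=(-L_b,L_b)\times S^{n-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{logV}
\frac{rV'}{2V}=\frac{n-2}{2}-\frac{r^2}{1-r^2}-\sum_j\frac{a_j^2}{r^2+a_j^2}.
\end{equation}
To prove (i), first move $r_-$ slightly, if necessary, so that $V'(r_-)>0$. Then scale $a$ to zero, which does not decrease \eqref{logV}. Finally move $r_-$ within $(0,\sqrt{(n-2)/n})$.

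(ii) The right side of \eqref{logV} is strictly concave in $r^2$ and tends to $-\infty$ as $r\to1$. In the subextremal and extremal cases, $\{V'>0\}$ is thus a nonempty interval, and $V'<0$ to the right of its closure. Since $V(1)=0$, the function $V-2m$ has exactly one zero $r_+$ in $(r_-,1)$, and $V'(r_+)<0$. Hence $r_+$ is continuous at such $b$. It is also continuous at Nariai parameters, where $V$ has a nondegenerate maximum. So the solution of \eqref{ode} depends continuously on $b$.

Put $\omega_j=a_j(1-r^2)/(r^2+a_j^2)$. With respect to the diagonal form $-W(1-r^2)dt^2+\sum A_j\mu_j^2d\varphi_j^2$, the one-form $\vartheta$ has squared length $-U/V$ and dual vector $-(1-r^2)^{-1}(\partial_t+\sum\omega_j\partial_{\varphi_j})$. The $(t,\varphi)$ block of \eqref{kds} is a rank-one perturbation of this form. Inverting it, we find that the lapse is $\nu\sqrt{V-2m}$ and the shift is $\beta=-\bigl(1-(V-2m)f\bigr)\sum\omega_j\partial_{\varphi_j}$, where
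\[
\nu^{-2}=\frac{V-2m}{W(1-r^2)}+\frac{2mV}{U(1-r^2)^2},\qquad f=\frac{\nu^2}{W(1-r^2)} .
\]
Both $\nu$ and $f$ are smooth and positive on $[r_-,r_+]\times S^{n-1}$. We use the signed lapse $\nu\dot r$, so that $K=-(2\nu\dot r)^{-1}\cL_\beta g$. Since $V-2m=\dot r^2$, this gives
\begin{equation}\label{model}
\begin{split}
g&=U\,dy^2+\mathring g_r,\\
K&=\nu^{-1}\sum_j\bigl[(\omega_j'-V'f\omega_j)\,dy-\dot r\,d(f\omega_j)\bigr]\odot g(\partial_{\varphi_j},\cdot).
\end{split}
\end{equation}
Here $\odot$ is the symmetrized product, and $\mathring g_r$ is the Riemannian metric on $S^{n-1}$ obtained by setting $dt=dr=0$ in \eqref{kds}. These formulas define smooth data $\gamma_b$ for all $b\in\cP$, depending continuously on $b$. Where $\dot r\ne0$ they are induced by \eqref{kds}, with one of its two time orientations. By continuity in $y$ and $b$ they are vacuum everywhere.

(iii) The one-forms in brackets annihilate the $\partial_{\varphi_j}$, so $\tr K=0$. The trace of \eqref{kid} and the constraints give, for any vacuum data,
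\begin{equation}\label{lapse}
\Delta N+Y(\tr K)=(|K|^2-n)N .
\end{equation}
Let $\xi(y)$ solve $\ddot\xi=\frac12V''(r)\xi$ with $\xi(0)=0$ and $\dot\xi(0)=1$, and put $N_0=\nu\xi$. Except in the Nariai case, $\xi=\dot r/\ddot r(0)$, so $N_0$ is a multiple of the lapse of $\partial_t$. Thus $\Delta N_0=(|K|^2-n)N_0$, and by continuity this holds for all $b$. In the subextremal and Nariai cases $\xi$ has a first positive zero $T$. In the extremal case $\xi\to0$ as $y\to\infty$, and we put $T=\infty$.

Suppose that $(N,Y)$ is a causal KID on $\R\times S^{n-1}$. Then $N>0$, by \eqref{lapse} and the strong maximum principle. The function $w=N_0/N$ satisfies $\dv(N^2dw)=0$ and vanishes on the boundary of $Z=\{0<y<T\}$. Let $\chi(y)$ be a cutoff equal to $1$ for $y\le R$ and to $0$ for $y\ge R+1$, with $|\dot\chi|\le2$. Multiplying by $\chi^2w$ and integrating, we get
\[
\int_Z\chi^2N^2|dw|^2\le4\int_ZN_0^2|d\chi|^2 .
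\]
The right side tends to zero as $R\to\infty$. So $w$ is constant on $Z$, hence zero, which is absurd. Now apply Lemma~\ref{Lkid}(i).
\end{proof}

We now construct the wave packets. Let $\gamma$ be vacuum data on the closure of a domain $D$, and let $Q(u)=\frac12D^2\Phi_\gamma(u,u)$ be the quadratic part of $\Phi$.

\begin{Lemma}\label{Lwave}
Let $\alpha$ be a smooth function with compact support in a coordinate ball in $D$. Let $\phi$ be a function without critical points on that ball, and put $v=\nabla\phi/|d\phi|$. Fix $\sigma\in\{0,1\}$ and $J\in\mathbb N$. For $\lambda\ge1$ there are pairs $u=(h,\kappa)$ of smooth symmetric tensors, supported in $\operatorname{supp}\alpha$, such that for each $k$
\[
\|u\|_{C^k}=O(\lambda^k),\qquad \|Pu\|_{C^k}=O(\lambda^{k-J}),\qquad \|Q(u)\|_{C^0}=O(1),
\]
and such that for every smooth $X=(N,Y)$
\begin{equation}\label{dust}
\lim_{\lambda\to\infty}\int_D\langle X,Q(u)\rangle
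=-\frac18\int_D\alpha^2\bigl((1+\sigma^2)N+2\sigma g(Y,v)\bigr).
\end{equation}
If $K=0$ and $\sigma=0$, we can take $\kappa=0$.
\end{Lemma}

\begin{proof}
Since $n\ge3$, there is a smooth trace-free symmetric tensor $E$ on the ball with $|E|=1$ and $E(v,\cdot)=0$. Set
\[
u=\operatorname{Re}\Bigl[e^{i\lambda\phi}\sum_{l=0}^J\lambda^{-l}(\lambda^{-1}h_l,\kappa_l)\Bigr],\qquad
h_0=-\frac{i\alpha}{|d\phi|}E,\quad \kappa_0=\frac{\sigma\alpha}{2}E .
\]
The first component of $P$ has order two in $h$ and zero in $\kappa$. The second has order one in both. When $P$ is applied to the bracket, the coefficient of $\lambda^{1-l}e^{i\lambda\phi}$ is therefore
\[
\Bigl(|d\phi|^2\bigl(\tr h_l-h_l(v,v)\bigr),\ 2i|d\phi|\,\bigl(\kappa_l-(\tr\kappa_l)g\bigr)(v,\cdot)\Bigr)
\]
plus a linear differential expression in the preceding amplitudes. The displayed bundle map is surjective and annihilates $(h_0,\kappa_0)$. Using a smooth right inverse, choose $(h_l,\kappa_l)$ successively so that the coefficients with $l\le J$ vanish. This does not enlarge the support, and proves the first two estimates. If $K=0$ and $\sigma=0$ the system decouples, and we take all $\kappa_l=0$.

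Now $h=O(\lambda^{-1})$, while $\nabla h,\kappa=O(1)$ and $\nabla^2h,\nabla\kappa=O(\lambda)$. Modulo $O(\lambda^{-1})$, the first component of $Q(u)$ thus consists of terms of the forms $h\nabla^2h$, $\nabla h\nabla h$ and $\kappa\kappa$, and the second of terms $h\nabla\kappa$ and $\kappa\nabla h$, all contracted with $g$. In these terms only $l=0$ contributes, and only when every derivative falls on the exponential. So at each point we may compute with the flat plane wave
\[
\tilde g=\delta+sF(x)E,\qquad \tilde K=sG(x)E,
\]
where $x$ is a Euclidean coordinate with $\partial_x=v$ and $E$ is constant.

With $S=\frac12\tilde g^{-1}\partial_x\tilde g$, we have $R_{\tilde g}=-2(\tr S)'-(\tr S)^2-\tr S^2$. Modulo $s^3$,
\begin{gather*}
\tr S=-\tfrac12s^2FF',\qquad \tr S^2=\tfrac14s^2F'^2,\\
\tr_{\tilde g}\tilde K=-s^2FG,\qquad \dv_{\tilde g}\tilde K=-\tfrac12s^2F'G\,dx .
\end{gather*}
The coefficient of $s^2$ in $\Phi(\tilde g,\tilde K)$ is therefore
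\[
\bigl((FF')'-\tfrac14F'^2-G^2,\ (2(FG)'-F'G)\,dx\bigr).
\]
In our case $F=\alpha(\lambda|d\phi|)^{-1}\sin\theta$ and $G=\frac12\sigma\alpha\cos\theta$, where $\theta=\lambda\phi$, $\theta'=\lambda|d\phi|$, and the amplitudes are frozen. Hence
\[
Q(u)=\alpha^2\Bigl(\cos2\theta-\tfrac{1+\sigma^2}{4}\cos^2\theta,\ \sigma\bigl(\cos2\theta-\tfrac12\cos^2\theta\bigr)g(v,\cdot)\Bigr)+O(\lambda^{-1}).
\]
This is bounded, and \eqref{dust} follows because $\cos2\lambda\phi$ tends weakly to zero.
\end{proof}

We shall use the standard solution of the constraints modulo the cokernel, due to Corvino and Schoen \cite{Corvino,CS} and to Chru\'sciel and Delay. The form below is \cite[Theorem~5.9]{ChDelay}, together with the regularity statements that follow it, specialized to sources supported in a fixed compact set.

\begin{Theorem}\label{TCD}
Let $\gamma$ be vacuum data on the closure of a domain $D$, let $\cK$ be its space of KIDs, let $C\subset D$ be compact, and let $\ell\ge2$. There are $k\ge\ell$ and $c>0$ with the following property. For all smooth $\gamma'$ sufficiently close to $\gamma$ in $C^{k+2}(\bar D)$ with $\operatorname{supp}\Phi(\gamma')\subset C$, there is a smooth correction $w$, vanishing to infinite order at $\partial D$, such that:
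\begin{enumerate}
\item $\|w\|_{C^\ell}\le c\|\Phi(\gamma')\|_{C^k}$, and $w\in C^\ell$ depends continuously on $\gamma'\in C^{k+2}$;
\item if $\int_D\langle X,\Phi(\gamma'+w)\rangle=0$ for all $X\in\cK$, then $\Phi(\gamma'+w)=0$.
\end{enumerate}
The same holds within time-symmetric data, with $\cK$ the space of static KIDs.
\end{Theorem}

In the cited theorem, $w$ is obtained from the implicit function theorem in exponentially weighted spaces, uniformly in $\gamma'$, which gives (1). It is chosen so that $\Phi(\gamma'+w)$ is a positive weight times an element of $\cK$, which gives (2).

The wave packets remove the condition in (2).

\begin{Proposition}\label{Pglue}
Let $\gamma$ be vacuum data on the closure of a domain $D$, with no causal KID on $D$. Let $C\subset D$ be compact, $\ell\ge2$ and $\eta>0$. For all $\gamma'$ sufficiently close to $\gamma$ in $C^\infty(\bar D)$ with $\operatorname{supp}\Phi(\gamma')\subset C$, there are smooth vacuum data $\hat\gamma$ on $\bar D$ which agree with $\gamma'$ to infinite order at $\partial D$, satisfy $\|\hat\gamma-\gamma\|_{C^\ell}\le\eta$, and have no nonzero KID on $D$.

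The same holds within time-symmetric data, with ``static KID'' in the last assertion.
\end{Proposition}

\begin{proof}
\emph{Choice of packets.} Let $\cK$ be the space of KIDs of $\gamma$ on $D$. (If $\cK=\{0\}$, what follows applies with no packets.) For each $X\in\cK\setminus\{0\}$ there are a point $x\in D$ and a unit vector $v$ at $x$ with $N+g(Y,v)<0$. By compactness of the unit sphere of $\cK$, finitely many pairs $(x_j,v_j)$ suffice for all $X$, and this remains true when the corresponding functionals are slightly perturbed. So we may take the $x_j$ distinct. Choose $\phi_j$ with $\nabla\phi_j(x_j)=v_j$, and nonzero $\alpha_j$ with sufficiently small disjoint supports around the $x_j$. Then the functionals
\[
q_j(X)=\frac14\int_D\alpha_j^2\Bigl(N+\frac{Y(\phi_j)}{|d\phi_j|}\Bigr)
\]
satisfy
\begin{equation}\label{span}
\min_jq_j(X)<0\qquad\text{for all }X\in\cK\setminus\{0\}.
\end{equation}
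We shall use Lemma~\ref{Lwave} with $\sigma=1$. In the time-symmetric version we let $\cK$ be the space of static KIDs, and take $\sigma=0$ and $q_j(N)=\frac18\int\alpha_j^2N$. The rest of the proof is the same in both versions.

By \eqref{span}, the convex cone generated by the $q_j$ lies in no closed half-space, so it is all of $\cK^*$. In particular $-\sum q_j$ is a nonnegative combination of the $q_j$. Hence there are affine functions $t_j$ on $\cK^*$ with
\[
\sum_jt_j(z)\,q_j=z,\qquad t_j(0)\ge1 .
\]
Fix a closed ball $B\subset\cK^*$ centered at $0$ on which all $t_j\ge\frac12$.

Enlarge $C$ to contain the supports of the $\alpha_j$, and let $k$ be given by Theorem~\ref{TCD}. For large $\lambda$ put $s=\lambda^{-4(k+2)}$. Lemma~\ref{Lwave} with $J=k+8(k+2)$ gives packets $u_j$ with
\[
\|u_j\|_{C^{k+2}}=O(s^{-1/4}),\qquad \|Pu_j\|_{C^k}=O(s^2),\qquad
\int_D\langle X,Q(u_j)\rangle\to-q_j(X).
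\]
We claim that, once $\lambda$ is fixed large enough, the proposition holds whenever $\|\gamma'-\gamma\|_{C^{k+2}}\le s^3$. All estimates below are uniform in such $\gamma'$ and in $z\in B$.

\emph{Solving the constraints.} Put $u_z=\sum_j\sqrt{t_j(z)}\,u_j$. Then $\|su_z\|_{C^{k+2}}=O(s^{3/4})$. Moreover $\Phi(\gamma'+su_z)$ is supported in $C$, and
\[
\|\Phi(\gamma'+su_z)\|_{C^k}
=O\bigl(s^3+s\|Pu_z\|_{C^k}+\|su_z\|_{C^{k+2}}^2\bigr)=O(s^{3/2}).
\]
Theorem~\ref{TCD} provides a correction $w_z$, continuous in $z$, with $\|w_z\|_{C^\ell}=O(s^{3/2})$. Let $\hat\gamma_z=\gamma'+su_z+w_z$, so that
\begin{equation}\label{exp}
\hat\gamma_z=\gamma+su_z+O(s^{3/2})\qquad\text{in }C^\ell(\bar D).
\end{equation}
The $u_j$ have disjoint supports, so Taylor's formula gives, in $C^0$,
\[
\Phi(\hat\gamma_z)=P(su_z+w_z)+s^2\sum_jt_j(z)Q(u_j)+O(s^{9/4}).
\]
The first term is orthogonal to $\cK$, by integration by parts. Define a continuous map $\mathcal F:B\to\cK^*$ by $\mathcal F(z)(X)=s^{-2}\int_D\langle X,\Phi(\hat\gamma_z)\rangle$. Then, as $\lambda\to\infty$,
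\[
\mathcal F(z)=-\sum_jt_j(z)q_j+o(1)=-z+o(1).
\]
For large $\lambda$ the map $z\mapsto z+\mathcal F(z)$ sends $B$ into itself. By Brouwer's theorem $\mathcal F$ has a zero $z$, and $\hat\gamma=\hat\gamma_z$ is vacuum by Theorem~\ref{TCD}(2). By \eqref{exp} it is $\eta$-close to $\gamma$.

\emph{Absence of KIDs.} Suppose that, along a sequence $\lambda\to\infty$, some such $\hat\gamma$ has a KID $\hat X$ with $\|\hat X\|_{C^1}=1$. By Lemma~\ref{Lkid}(ii) we may assume that $\hat X\to X\in\cK\setminus\{0\}$. Let $\hat P$ be the linearization of $\Phi$ at $\hat\gamma$. By \eqref{exp},
\[
\hat Pu_j=Pu_j+D^2\Phi_\gamma(su_z,u_j)+O(s^{5/4})
=2s\sqrt{t_j(z)}\,Q(u_j)+O(s^{5/4}).
\]
Since $\hat X$ is a KID, $\int\langle\hat X,\hat Pu_j\rangle\,d\mathrm{vol}_{\hat g}=0$. Therefore
\[
\int_D\langle\hat X,Q(u_j)\rangle\,d\mathrm{vol}_{\hat g}=O(s^{1/4}).
\]
As $Q(u_j)$ is uniformly bounded, we can pass to the limit and obtain $q_j(X)=0$ for all $j$. This contradicts \eqref{span}.
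\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tend}]
Let $b'\in\cP$. By Lemma~\ref{Lmodel}(iii), Proposition~\ref{Pglue} applies to $\gamma_{b'}$ on $D_{b'}$. We use it on interpolations $\chi\gamma^-+(1-\chi)\gamma^+$, where $\chi(y)$ is a fixed cutoff equal to $1$ near $-L_{b'}$ and to $0$ near $L_{b'}$. This gives an open neighborhood $\mathcal U_{b'}$ of $\gamma_{b'}$ in $C^\infty(\bar D_{b'})$ in which any two vacuum data $\gamma^\pm$ can be \emph{joined}: there are vacuum data on $\bar D_{b'}$ agreeing with $\gamma^\pm$ to infinite order at $y=\pm L_{b'}$.

Take a path from $b_0$ to $b$ as in Lemma~\ref{Lmodel}(i). By Lemma~\ref{Lmodel}(ii) and compactness, it contains points $b_0,b_1,\dots,b_I=b$, with $I\ge1$, such that $\gamma_{b_i}$ and $\gamma_{b_{i+1}}$ lie in a common $\mathcal U_{b_i'}$, and $\gamma_{b_i}$ is periodic for $i<I$.

Suppose that we have vacuum data which equal $\gamma$ for $y\le y_1$ and which, up to a translation in $y$, are asymptotic to $\gamma_{b_i}$, where $i<I$. For $i=0$ this is the hypothesis. Translate them by a large multiple of the period of $\gamma_{b_i}$. The slab $D_{b_i'}$ then lies beyond the region to be preserved, and the data on it belong to $\mathcal U_{b_i'}$. Join them to $\gamma_{b_{i+1}}$ across the slab, and continue by $\gamma_{b_{i+1}}$ to the right of it. The result has an exact end of type $b_{i+1}$. After $I$ steps we are done. In the time-symmetric case, use a path with $a=0$ and the time-symmetric version of the proposition.
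\end{proof}

It remains to attach a first end. For this we quote two known constructions.

\begin{Theorem}\label{Tknown}
\begin{enumerate}
\item[(i)] Let $R_g=n(n-1)$ and $p\in M$. For small $\delta>0$ there are metrics $g_i$ of scalar curvature $n(n-1)$ on $\bar B_p(\delta)\setminus\{p\}$, each with an exactly Delaunay end at $p$, which converge to $g$ in $C^\infty$ on compact subsets.
\item[(ii)] For $i=1,2$, let $M_i$ carry vacuum data with no nonzero KID on a domain $D_i$, and let $p_i\in D_i$. For all $\eta>0$ and $\ell\in\mathbb N$ there are vacuum data on the connected sum of $M_1$ and $M_2$ at $p_1,p_2$ which equal the given data outside $D_1\cup D_2$, and are $\eta$-close to them in $C^\ell$ outside $B_{p_1}(\eta)\cup B_{p_2}(\eta)$.
\end{enumerate}
\end{Theorem}

Part (i) is \cite[Lemma~2.2 and Theorem~2.3]{CPP}, which build on \cite{Byde}, followed by \cite[Theorem~3.1]{CP}. None of these steps uses a hypothesis on KIDs. Part (ii) is \cite[Theorem~1.1]{CIP}.

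\begin{proof}[Proof of Theorem~\ref{Tmain}]
It suffices to construct a sequence satisfying (1) and (3), each member of which has an exactly Delaunay end at $p$ of some neck size. Indeed, Theorem~\ref{Tend} then converts this end to type $b$ within an arbitrarily small neighborhood of $p$.

Suppose first that $K=0$. Take $g_i$ from Theorem~\ref{Tknown}(i), with $\bar B_p(\delta)\subset\Omega$. Let $g_i'=\chi g_i+(1-\chi)g$, where the cutoff $\chi$ is supported in $B_p(\delta)$ and equals $1$ on $B_p(\delta/2)$. By Lemma~\ref{Lkid}(i) there is a domain $D$ without causal KIDs such that
\[
C:=\bar B_p(\delta)\setminus B_p(\delta/2)\subset D,\qquad \bar D\subset\Omega\setminus\{p\}.
\]
We have $g_i'\to g$ in $C^\infty(\bar D)$, and $\Phi(g_i',0)$ is supported in $C$. The time-symmetric version of Proposition~\ref{Pglue} corrects $g_i'$ on $D$ for large $i$. Letting $\ell\to\infty$ and $\eta\to0$ along a subsequence gives the required time-symmetric data.

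For general $K$, we first construct auxiliary data on $\R^n$. As $r_-\to0$ with $a=0$, we have $m\to0$ and $r_+\to1$. On a thin slab $D_2=\{|y|<L\}$ the metrics \eqref{del} then converge smoothly, up to the boundary, to the metric of a band around the equator of the unit sphere. The static KIDs of this band solve $\nabla^2N=-Ng$, so they are the restrictions of the linear functions on $\R^{n+1}$. The band is antipodally symmetric, so it has no causal KID. By Proposition~\ref{Pglue} we can join, across $D_2$, the round cap on one side to a Delaunay end of small neck size on the other. This gives vacuum data on $\R^n$ with an exactly Delaunay end and no nonzero KID on $D_2$.

By Lemma~\ref{Lkid}(i) there is a domain $D_1\ni p$ without causal KIDs such that $\bar D_1\subset\Omega$. Proposition~\ref{Pglue} with $\gamma'=\gamma$ changes $(g,K)$ on $D_1$, by at most $\eta$ in $C^\ell$, to vacuum data with no nonzero KID there. Theorem~\ref{Tknown}(ii) now gives vacuum data on $M\#\R^n$. We identify this manifold with $M\setminus\{p\}$ by a diffeomorphism equal to the identity outside $B_p(2\eta)$. The data equal $(g,K)$ outside $\bar D_1$ and have an exactly Delaunay end at $p$. Letting $\ell\to\infty$ and $\eta\to0$ finishes the proof.
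\end{proof}

\subsection{Proof of Corollary~\ref{Cor}}

In each case we exclude a causal KID $(N,Y)$ on $\Omega$. Such a KID has $N\ge0$ and $N\not\equiv0$.

(a) The momentum constraint and \eqref{kid} give $\dv(K(Y,\cdot))=Y(\tr K)-N|K|^2$. Together with \eqref{lapse}, this yields the Komar identity
\[
\dv\bigl(dN+K(Y,\cdot)\bigr)=-nN .
\]
Hence $\int_MN=0$, a contradiction.

(c) When $K=0$, the function $N$ is a static KID and $\Delta N=-nN$. So $N>0$ by the strong maximum principle, contrary to the hypothesis.

(b) Again $N>0$. We use the weighted form of Myers' argument, as in \cite{Qian}. If $B_p(\rho)$ is a whole component of $M$, that component is closed and (a) applies. Otherwise the ball contains a minimizing geodesic of some length $L>\pi$, with arclength $x$ and unit tangent $v$. Let $f=\log N$ along it. By \eqref{kid}, $\Ric(v,v)=n+f''+f'^2$. With $\psi=\sin(\pi x/L)$, the second variation of length gives
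\begin{align*}
0&\le\int_0^L\bigl((n-1)\psi'^2-(n+f''+f'^2)\psi^2\bigr)\,dx\\
&=n\int_0^L(\psi'^2-\psi^2)\,dx-\int_0^L(\psi'-f'\psi)^2\,dx<0,
\end{align*}
a contradiction. \qed

\end{document}
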